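\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\tf}{\tilde\varphi}
\newcommand{\sinf}{S^{n-1}(\infty)}
\newcommand{\bM}{\partial_\infty M}
\newcommand{\hd}{\hat d}

\title[Phase transitions with prescribed values at infinity]
{Phase transitions with prescribed values at infinity: general potentials and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Dirichlet problem at infinity for local minimizers of $\int\frac12|\nabla u|^2+\e^{-2}W(u)$ on manifolds of bounded geometry with positive Cheeger constant $h$. The map $u$ may be vector valued, and the wells of $W$ may be degenerate, not isolated, and of different depths. The prescribed values must have invasion speed smaller than $\e h$. In hyperbolic space this constant is optimal, and for bistable potentials the condition is necessary and sufficient. Continuous data are allowed for scalar and for Ginzburg--Landau potentials, and H\"older data at the minima of a general potential. An example shows that in the last case continuity is not enough. This extends the existence theorem of Pisante and Ponsiglione.
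\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$, let $W\in C^2(\R^m)$, and put $W_\e=\e^{-2}W$ for $\e>0$. We study the energy
\begin{equation}\label{energy}
\E_\e(u,A):=\int_A\frac12|\nabla u|^2+W_\e(u)\,dVol_g
\end{equation}
of maps $u:M\to\R^m$, whose Euler--Lagrange system is
\begin{equation}\label{equa}
\Delta u=DW_\e(u).
\end{equation}

\begin{definition}
A map $u\in H^1_{loc}(M;\R^m)$ is a local minimizer if $\E_\e(u,A)\le\E_\e(u+\zeta,A)$ whenever $A$ is open and bounded and $\zeta\in H^1(M;\R^m)$ has compact support in $A$.
\end{definition}

The question is which values at infinity a local minimizer can take. The basic result is due to Pisante and Ponsiglione \cite[Theorem 1.2]{PP}. They take $M=\Hyp^n$, $m=1$, and an even potential with nondegenerate wells $\pm1$, strictly monotone on $[0,1]$ and on $[1,\infty)$. For any two disjoint open subsets $\Om^\pm$ of the sphere at infinity $\sinf$, they find a local minimizer equal to $\pm1$ on $\Om^\pm$. Their barriers are one-dimensional solutions, of the kind introduced by Birindelli and Mazzeo \cite{BM}, so the proof needs both the maximum principle and the isometries of $\Hyp^n$.

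Mazzeo and S\'aez \cite{MS} allowed non-even potentials with wells of equal depth, for data jumping across widely separated spheres. Mramor \cite{Mr1,Mr2} solved the discrete scalar problem on Gromov hyperbolic graphs, for two nondegenerate absolute minima, under an isoperimetric inequality weaker than the linear one. On Cartan--Hadamard manifolds, recent papers treat solutions depending on a Busemann function \cite{OJ} and nonexistence in domains with small ideal boundary \cite{CEM}. The vector valued problem is proposed in both \cite{PP} and \cite{MS}. We know of no earlier solution to it, nor of one for general data and wells of different depths.

Throughout the paper we assume that
\begin{equation}\label{ass}
\begin{array}{ll}
i)& M\text{ has bounded sectional curvature and positive injectivity radius},\\[2pt]
ii)& h:=\inf\big\{\int|\nabla f|\,/\int|f|\;:\ f\not\equiv0\text{ Lipschitz with compact support}\big\}>0,\\[2pt]
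iii)& \text{for some }K>0,\ DW(z)\cdot z\ge0\text{ whenever }|z|\ge K.
\end{array}
\end{equation}
Fix $o\in M$ and $\kappa>0$, set $\rho(x):=e^{-\kappa d(o,x)}$, and let $\hd$ be the length distance of the metric $\rho^2g$. We write $\overline M$ for the completion of $(M,\hd)$ and $\bM:=\overline M\setminus M$. On $\Hyp^n$ we take $\kappa=1$. Then $\hd$ is comparable to the Euclidean distance of the Poincar\'e ball, $\bM=\sinf$, and $h=n-1$. If $M$ is Gromov hyperbolic and $\kappa$ is small, $\overline M$ is the Gromov compactification and $\hd$ is a visual metric on $\bM$ \cite[Chapter 4]{BHK}. This covers all Cartan--Hadamard manifolds with curvature in $[-\kappa_0^2,-1]$, for which $h\ge n-1$.

The admissible boundary values are described by a one-dimensional quantity. For $a\in\R^m$, let $c(a)\in[0,\infty]$ be the infimum of the numbers $c>0$ such that
\begin{equation}\label{speed}
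\int_\R e^{ct}\Big(\frac12|\gamma'|^2+W(\gamma)-W(a)\Big)dt\ge0
\end{equation}
for all Lipschitz paths $\gamma$ equal to $a$ outside a bounded interval. This is the speed at which the phase $a$ can be invaded, in the variational sense used in the theory of travelling fronts \cite{Mu,LMN,OR}. It vanishes at every absolute minimum of $W$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{ass} and let $\e>0$. Let $\Om\subset\bM$ be open and nonempty, and let $\f:\Om\to\R^m$ be continuous, with $|\f|\le K$ and
\begin{equation}\label{sub}
c(\f(p))<\e h\qquad\text{for all }p\in\Om.
\end{equation}
Suppose that at each $p\in\Om$ one of the following holds, where $a=\f(p)$:
\begin{itemize}
\item[a)] $m=1$;
\item[b)] $\f$ is constant near $p$;
\item[c)] near $a$, the function $W$ is smooth and its critical points form a smooth submanifold, along which $D^2W$ is positive definite in the normal directions;
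\item[d)] $\f$ is H\"older continuous near $p$, and $D^2W(a)\ge0$.
\end{itemize}
Then there is a local minimizer $u\in C^2(M)\cap C^0(M\cup\Om)$ with $|u|\le K$ and $u=\f$ on $\Om$.

Moreover, if $M=\Hyp^n$ and $\f\equiv a$ on the open spherical cap at infinity of a half-space $H$, then
\begin{equation}\label{trap}
|u(x)-a|\le Ce^{-\delta\,d(x,\partial H)}\qquad\text{for all }x\in H,
\end{equation}
where $C,\delta>0$ depend only on $n,\e,W,K$ and $a$.
\end{theorem}

In particular, if $W\ge0$, every bounded and locally H\"older map from $\Om$ to $W^{-1}(0)$ is attained, for every $\e$ and whatever the structure of $W^{-1}(0)$. The existence statement of \cite[Theorem 1.2]{PP} is the case $M=\Hyp^n$, $m=1$, $\f=\pm1$ on $\Om^\pm$. There the zero set of $u$ lies in the convex hull of $\sinf\setminus\Om$. For a general potential no level of $u$ is distinguished, and \eqref{trap} takes the place of this inclusion: for data with finitely many values, the transition layer stays at bounded distance from that hull.

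For $W\equiv0$ one recovers the classical Dirichlet problem at infinity for harmonic functions \cite{A2,S,An1,HLV}. Ancona's example \cite{An2} therefore shows that the lower curvature bound cannot be dropped.

Case c) answers the question in \cite{MS} about the boundary values of Ginzburg--Landau vortices.

\begin{corollary}\label{GL}
Let $W(z)=\frac14(1-|z|^2)^2$ on $\R^m$, let $F\subsetneq\sinf$ be closed, and let $\f:\sinf\setminus F\to S^{m-1}$ be continuous. For every $\e>0$ there is a local minimizer on $\Hyp^n$ with boundary values $\f$. Its zero set accumulates at infinity only on $F$. It accumulates at every $p\in F$ having no neighborhood $V$ such that $\f|_{V\setminus F}$ is homotopic to a constant.
\end{corollary}

For example, if $m=2$, $F$ is a closed submanifold of codimension two, and $\f$ has nonzero degree around each of its components, the asymptotic boundary of the vortex set is exactly $F$.

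We turn to the optimality of \eqref{sub}. Call $W\in C^2(\R)$ \emph{bistable} if its only critical points are $\pm1$ and one point between them, $W''(\pm1)>0$, and $W(1)\le W(-1)$. By \cite{FM} there is then a unique $c_*\ge0$ for which the problem
\begin{equation}\label{front}
Q''+c_*Q'=W'(Q),\qquad Q'<0,\qquad Q(\mp\infty)=\pm1
\end{equation}
has a solution, and $c_*=0$ exactly when $W(1)=W(-1)$.

\begin{theorem}\label{sharp}
Let $M=\Hyp^n$.
\begin{itemize}
\item[i)] If a bounded local minimizer has limit $a$ at some point of $\sinf$, then $c(a)\le(n-1)\e$.
\item[ii)] Let $W$ be bistable and let $\Om^\pm\subset\sinf$ be disjoint, open and nonempty. Equation \eqref{equa} has a solution with $|u|\le1$ and $u=\pm1$ on $\Om^\pm$ if and only if $c_*<(n-1)\e$. In that case it has one which is a local minimizer.
\item[iii)] Let $W(z)=\frac14(1-z^2)^2$ and let $\Om^+,\Om^-,\Om^0\subset\sinf$ be disjoint and open, with $\Om^0\ne\emptyset$. A bounded local minimizer equal to $1,-1,0$ on these sets exists if and only if $\e\ge2/(n-1)$.
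\end{itemize}
\end{theorem}

Thus the constant in \eqref{sub} is optimal for every potential. In the case of equality both behaviours occur: the problem has no solution in ii), and it has one in iii).

For $W'(z)=(z^2-1)(z+\tau)$ with $0\le\tau<1$, the condition in ii) reads $\sqrt2\,\tau<(n-1)\e$. It is a diffuse counterpart of the bound on the mean curvature in the asymptotic Plateau problem \cite{T}. The same threshold separates propagation from extinction for the parabolic equation, as shown by Matano, Punzo and Tesei \cite{MPT}, and we use their horospheric waves to prove nonexistence. Part iii) settles, for local minimizers, the problem posed in \cite{BM} of prescribing the three values $0,\pm1$.

It is natural to ask whether a)--d) can be removed, so that all continuous data satisfying \eqref{sub} are attained. This is false, even for solutions which are not minimizing.

\begin{theorem}\label{counter}
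For every $n\ge2$ there are a nonnegative $W\in C_c^\infty(\R^3)$ and a continuous map $\f:\sinf\to W^{-1}(0)$ such that, for every $\e>0$, no solution of \eqref{equa} in $\Hyp^n$ extends continuously to $\sinf$ with boundary values $\f$.
\end{theorem}

To prove Theorem \ref{main} we minimize on large balls. Near a point of $\Om$ we compare the minimizer with a solution that has the same boundary values and stays close to one phase. By \eqref{sub} this second solution is a strict minimizer. Exchanging the two maps on a set then shows that the $H^1$ density of their difference satisfies a linear isoperimetric inequality, which forces it to decay at infinity. The exchange is a form of hole filling. The use of isoperimetric inequalities to confine minimizers follows Bangert and Lang \cite{BL,La} and Mramor \cite{Mr2}. We also use invariant convex sets, as in Weinberger \cite{We}, and powers of a Green potential as barriers, as in Ancona \cite{An1}.

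All our results are for fixed $\e$, and the constants depend on $\e$. We do not study the limit $\e\to0$. It would be interesting to show that the vortices of Corollary \ref{GL} converge to Anderson's minimizing currents \cite{A1}, and to find the optimal modulus of continuity in d).

\section{Preliminaries on the geometry at infinity}

\subsection{Notation and standard facts}
We write $B_r(x)$ for geodesic balls and $A^+:=\{x:d(x,A)<1\}$. Integrals over $M$ are taken with respect to $Vol_g$ unless another measure is shown.

By \eqref{ass} i), interior elliptic estimates and the Harnack inequality hold on unit balls with uniform constants. The volumes of unit balls lie between two positive constants, and a $1$-separated set has at most $Ce^{Cj}$ points in any ball of radius $j$. There is a smooth partition of unity $\{\chi_i\}$ with bounded overlap, $\operatorname{supp}\chi_i\subset B_1(x_i)$ and $|\Delta\chi_i|\le C$. Applying \eqref{ass} ii) to $|\zeta|^2$ gives
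\begin{equation}\label{poin}
\frac{h^2}4\int|\zeta|^2\le\int|\nabla\zeta|^2\qquad\text{for all }\zeta\in H^1(M;\R^m).
\end{equation}

Every point of $M$ is within $\hd$-distance $e^{-\kappa R}/\kappa$ of $\overline{B_R(o)}$, so $\overline M$ is compact. The function $\rho$ is $\kappa$-Lipschitz for $\hd$ and extends by zero to $\bM$. Hence, with $L:=4e^{4\kappa}$,
\begin{equation}\label{dist}
\rho(x)\le\kappa\,\hd(x,\bM),\qquad\quad\hd(x,y)\le L\rho(x)\quad\text{if }d(x,y)\le4.
\end{equation}
For an open set $U\subset M$ we put $s_U(x):=\min\{1,\hd(x,M\setminus U)\}$.

\subsection{A decay lemma}
The next lemma will be applied both to the volume and to the difference of two minimizers.

\begin{lemma}\label{decay}
Let $0<\vartheta<1$ and $K_0>0$. There are $\delta,k,C>0$, depending only on $M,\kappa,\vartheta,K_0$ and not on $o$, with the following property. Let $U\subset M$ be open, and let $\mu$ be a finite Borel measure with bounded support such that
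\begin{align}
\mu(A)&\le\vartheta\,\mu(A^+)&&\text{for all open }A\text{ with }A^+\subset U,\label{iso}\\
\mu(B_1(x))&\le K_0&&\text{whenever }B_2(x)\subset U.\label{loc}
\end{align}
Then $\mu(B_1(x))\le C\rho(x)^\delta s_U(x)^{-k}$ whenever $B_2(x)\subset U$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ with $\vartheta e^{\kappa\delta}(1+\delta)<1$. Choose $k\ge2$ so large that $\sum_i\rho(y_i)^{k-1}\le C$ for every $1$-separated set $\{y_i\}$. Set
$$
\psi:=(s_U-L\rho)_+,\qquad Z:=\{\psi>0\},\qquad w:=\rho^{-\delta}\psi^k,\qquad w^*(x):=\sup_{B_1(x)}w.
$$
By \eqref{dist}, $B_4(x)\subset U$ for $x\in Z$, and $|\psi(y)-\psi(x)|\le L_1\rho(x)$ for $y\in B_1(x)$, where $L_1=(1+\kappa L)L$.

For $t>0$ we have $\{w^*>t\}=\{w>t\}^+\subset Z^+\subset U$. Integrating \eqref{iso} over the level sets of $w$ gives $\int w\,d\mu\le\vartheta\int w^*d\mu$. The function $w^*$ vanishes outside $Z^+$, and
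$$
w^*\le e^{\kappa\delta}\rho^{-\delta}(\psi+L_1\rho)^k\le e^{\kappa\delta}(1+\delta)\,w+C\rho^{k-\delta}.
$$
Since $\int w\,d\mu$ is finite, it can be absorbed, and we get
$$
\int w\,d\mu\le C\int_{Z^+}\rho^{k-\delta}d\mu\le C.
$$
For the last inequality, cover $Z^+$ by the unit balls centered at a maximal $1$-separated subset of $Z^+$ and use \eqref{loc}.

If $s_U(x)\ge2(L+L_1)\rho(x)$, then $\psi\ge s_U(x)/2$ on $B_1(x)$, and the conclusion follows. Otherwise $\rho(x)^\delta s_U(x)^{-k}\ge(2L+2L_1)^{-k}$, because $\rho\le1$, and the conclusion follows from \eqref{loc}.
\end{proof}

\subsection{A positive supersolution}
The last preliminary result is needed only in case d).

\begin{lemma}\label{barrier}
For every $\alpha>0$ there are $\sigma,C>0$ and a smooth function $b>0$ on $M$, tending to zero at infinity, such that
$$
-\Delta b\ge2\sigma b,\qquad\hd(\cdot,\bM)^\alpha\le Cb.
$$
\end{lemma}

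\begin{proof}
For bounded $A$, testing \eqref{ass} ii) with $(1-d(\cdot,A))_+$ gives $(1+h)Vol_g(A)\le Vol_g(A^+)$. So Lemma \ref{decay} applies to the volume restricted to $U=B_R(o)$, with constants independent of $R$. Unit balls have volume bounded below, so $s_U(x)\le C\rho(x)^{\delta/k}$ for large $R$. Letting $R\to\infty$ and using the compactness of $\overline M$, we obtain
$$
\hd(x,\bM)\le C\rho(x)^{\delta/k}.
$$

Put $\lambda=h^2/8$ and take a nonzero $f\in C_c^\infty(M)$ with $f\ge0$. By \eqref{poin} the equation $-\Delta G-\lambda G=f$ has a solution $G\in H^1(M)$, and $G\ge0$. The strong maximum principle gives $G>0$. Since $G\in L^2$, interior estimates show that $G\to0$ at infinity. A chain of Harnack inequalities gives $G\ge C^{-1}e^{-Cd(o,\cdot)}$. For $0<\beta<1$ the function $b=G^\beta$ satisfies $-\Delta b\ge\beta\lambda b$, and for small $\beta$ it also satisfies $\rho^{\alpha\delta/k}\le Cb$.
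\end{proof}

\section{One-dimensional energies and stable phases}

\subsection{From the speed to strict minimality}
After the change of variable $t\mapsto t/c$, inequality \eqref{speed} becomes
\begin{equation}\label{speed2}
\int_\R e^{t}\Big(\frac{c^2}2|\gamma'|^2+W(\gamma)-W(a)\Big)dt\ge0.
\end{equation}
It therefore holds for every $c>c(a)$. Taking the first variation at $\gamma\equiv a$ shows that $DW(a)=0$ whenever $c(a)<\infty$. We now transfer \eqref{speed2} from $\R$ to $M$ by a calibration argument.

\begin{lemma}\label{coer}
If $c(a)<\e h$, there is $\theta<1$ such that
\begin{equation}\label{coereq}
\int\frac\theta2|\nabla\zeta|^2+W_\e(a+\zeta)-W_\e(a)\ge0
\end{equation}
for every bounded $\zeta\in H^1(M;\R^m)$ with compact support.
\end{lemma}

\begin{proof}
Pick $c\in(c(a),\e h)$, and set $\theta=(c/\e h)^2$ and $\Lambda(z,\xi)=\frac\theta2|\xi|^2+W_\e(z)-W_\e(a)$. By \eqref{speed2}, $\int_\R e^{ht}\Lambda(\gamma,\gamma')\,dt\ge0$ for all the paths considered there. Define
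$$
\Phi(z):=\inf\Big\{\int_0^\infty e^{ht}\Lambda(\gamma,\gamma')\,dt\;:\ \gamma\text{ Lipschitz},\ \gamma(0)=z,\ \gamma(t)=a\text{ for large }t\Big\}.
$$

We claim that $\Phi\ge0$. Given such a $\gamma$, let $t_0\ge0$ be the first time at which $W(\gamma)\le W(a)$. The integral over $[0,t_0]$ is nonnegative. Now redefine $\gamma$ before $t_0$: let it equal $\gamma(t_0)$ on $[-T,t_0]$, equal $a$ on $(-\infty,-T-1]$, and be affine in between. The interval $[-T,t_0]$ gives a nonpositive contribution, so
$$
0\le O(e^{-hT})+\int_{t_0}^\infty e^{ht}\Lambda(\gamma,\gamma')\,dt.
$$
Letting $T\to\infty$ proves the claim. It follows that $\Phi(a)=0$.

Concatenating paths gives, for every Lipschitz $\gamma:[0,\tau]\to\R^m$,
\begin{equation}\label{dp}
\Phi(\gamma(0))\le\int_0^\tau e^{ht}\Lambda(\gamma,\gamma')\,dt+e^{h\tau}\Phi(\gamma(\tau)).
\end{equation}
Using segments of unit speed, we see that $\Phi$ is locally bounded, and then that it is locally Lipschitz.

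By approximation we may assume $\zeta\in C_c^\infty$. The function $f=\Phi(a+\zeta)$ is nonnegative, Lipschitz and compactly supported. Let $x$ be a point where it is differentiable, and let $\omega$ be a unit speed geodesic from $x$ with $(f\circ\omega)'(0)=-|\nabla f(x)|$. Apply \eqref{dp} to $a+\zeta\circ\omega$, divide by $\tau$, and let $\tau\to0$. This gives, at $x$,
$$
|\nabla f|-hf\le\frac\theta2|\nabla\zeta|^2+W_\e(a+\zeta)-W_\e(a).
$$
The left side has nonnegative integral by the definition of $h$.
\end{proof}

\begin{lemma}\label{strict}
If $c(a)<\e h$, there are $r\in(0,1)$ and $c_0>0$ with the following property. Let $D$ be a bounded open set and let $v\in H^1(D)$ be a weak solution of \eqref{equa} with $|v-a|\le r$. Then, for all $\zeta\in H^1_0(D)$ with $|\zeta|\le2K+1$,
$$
\E_\e(v+\zeta,D)-\E_\e(v,D)\ge c_0\int_D|\nabla\zeta|^2+|\zeta|^2.
$$
\end{lemma}

\begin{proof}
By the equation, the left side equals $\int_D\frac12|\nabla\zeta|^2+\mathcal R(v,\zeta)$, where
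$$
\mathcal R(z,\zeta):=W_\e(z+\zeta)-W_\e(z)-DW_\e(z)\cdot\zeta=\int_0^1(1-t)\,D^2W_\e(z+t\zeta)[\zeta,\zeta]\,dt.
$$
Since $D^2W$ is uniformly continuous on bounded sets, $\mathcal R(v,\zeta)\ge\mathcal R(a,\zeta)-\varpi(r)|\zeta|^2$, with $\varpi(r)\to0$ as $r\to0$. Also $\mathcal R(a,\zeta)=W_\e(a+\zeta)-W_\e(a)$. By \eqref{coereq} the left side is thus at least $\frac{1-\theta}2\int|\nabla\zeta|^2-\varpi(r)\int|\zeta|^2$. For small $r$ we conclude by \eqref{poin}.
\end{proof}

\subsection{Two computations of the speed}
The following known facts (compare \cite{Mu,LMN}) are used for Theorem \ref{sharp}.

\begin{lemma}\label{speeds}
If $W$ is bistable, then $c(1)=0$ and $c(-1)\le c_*$. If $W(z)=\frac14(1-z^2)^2$, then $c(0)=2$.
\end{lemma}

\begin{proof}
In the bistable case $1$ is an absolute minimum, and so is $-1$ if $c_*=0$. Suppose $c_*>0$. Define $P$ on $[-1,1]$ by $P(Q)=-Q'$ and $P(\pm1)=0$, and put $\Phi(z)=\int_{-1}^zP$. Then \eqref{front} reads $PP'-c_*P=W'$, so $W-W(-1)=\frac12P^2-c_*\Phi$. By truncation it suffices to check \eqref{speed} for paths with values in $[-1,1]$. For these,
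$$
e^{c_*t}\Big(\frac12\gamma'^2+W(\gamma)-W(-1)\Big)\ge-e^{c_*t}\big(P(\gamma)\gamma'+c_*\Phi(\gamma)\big)=-\big(e^{c_*t}\Phi(\gamma)\big)',
$$
and the right side integrates to zero.

For the quartic potential and $a=0$, put $\gamma=e^{-ct/2}\zeta$. The integral in \eqref{speed} becomes
$$
\int_\R\frac12\zeta'^2+\frac{c^2-4}8\,\zeta^2+\frac14e^{-ct}\zeta^4\,dt.
$$
It is nonnegative if $c\ge2$. If $c<2$ it is negative for a slowly varying $\zeta$ of small amplitude.
\end{proof}

\section{Multidimensional phase transitions}\label{multi}

\subsection{A comparison principle for minimizers}
The following estimate replaces the barriers of \cite{PP}.

\begin{proposition}\label{comp}
Let $|a|\le K$ and $c(a)<\e h$, and let $r$ be as in Lemma \ref{strict}. Let $B,U\subset M$ be open, with $B$ bounded, and put $D=B\cap U$. Assume that
\begin{itemize}
\item[i)] $u\in H^1(B)$ minimizes $\E_\e(\cdot,B)$ in $u+H^1_0(B)$, and $|u|\le K$;
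\item[ii)] $v\in H^1(D)$ is a weak solution of \eqref{equa} with $|v-a|\le r$;
\item[iii)] $\chi(u-v)\in H^1_0(D)$ for every bounded Lipschitz function $\chi$ vanishing outside $U$.
\end{itemize}
Then
$$
|u(x)-v(x)|^2\le C\rho(x)^\delta s_U(x)^{-k}\qquad\text{whenever }B_2(x)\subset D,
$$
where $C,\delta,k>0$ depend only on $M,\kappa,\e,W,K$ and $a$.
\end{proposition}

\begin{proof}
Put $z=u-v$ and $\mu={\bf 1}_D\,(|\nabla z|^2+|z|^2)\,Vol_g$. We verify the hypotheses of Lemma \ref{decay}.

Let $A$ be open with $A^+\subset U$, and let $\chi=(1-d(\cdot,A))_+$. The minimality of $u$ and Lemma \ref{strict} give
$$
\E_\e(u-\chi z,D)-\E_\e(u,D)\ge0,\qquad\E_\e(v+\chi z,D)-\E_\e(v,D)\ge c_0\,\mu(A).
$$
We add these inequalities. The gradient terms sum to $-\nabla(\chi z)\cdot\nabla((1-\chi)z)$. With $F(t)=W_\e(v+tz)$, the potential terms sum to
$$
F(1-\chi)+F(\chi)-F(1)-F(0)\le C\chi(1-\chi)|z|^2.
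$$
Both sums vanish almost everywhere on $\{\chi=0\}\cup\{\chi=1\}$. Elsewhere they are at most $C(|\nabla z|^2+|z|^2)$. Hence $c_0\,\mu(A)\le C\mu(A^+\setminus A)$, which is \eqref{iso} with $\vartheta=C/(C+c_0)$.

In $D$ we have $\Delta z=DW_\e(u)-DW_\e(v)$, so $|\Delta z|\le C|z|\le C$. If $B_2(x)\subset U$, test this equation with $\chi^2z$, where now $\chi=(1-d(\cdot,B_1(x)))_+$. This is allowed by iii) and gives \eqref{loc}.

Finally $\Delta|z|^2\ge-C|z|^2$ in $D$. If $B_2(x)\subset D$, the local bound for subsolutions gives $|z(x)|^2\le C\mu(B_1(x))$, and Lemma \ref{decay} concludes the proof.
\end{proof}

\subsection{Solutions near a point at infinity}
We first extend the datum $\f$ to $M$. With $\chi_i,x_i$ as in Section 2.1, choose $\xi_i\in\Om$ such that $\hd(x_i,\xi_i)\le2\hd(x_i,\Om)$, and set
$$
\tf:=\sum_i\chi_i\,\f(\xi_i).
$$
Then $\tf$ is smooth and $|\tf|\le K$. If $x\in\operatorname{supp}\chi_i$ and $q\in\Om$, \eqref{dist} gives
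\begin{equation}\label{near}
\hd(\xi_i,q)\le3\hd(x_i,q)\le C\hd(x,q).
\end{equation}
So $\tf(x)$ is a convex combination of values of $\f$ at points within $C\hd(x,q)$ of $q$. In particular $\tf(x)\to\f(q)$ as $x\to q$.

\begin{lemma}\label{local}
Under the hypotheses of Theorem \ref{main}, let $p\in\Om$, $a=\f(p)$ and $\eta>0$. There is $\tau>0$ such that, for every bounded open subset $D$ of $U:=\{x\in M:\hd(x,p)<\tau\}$, equation \eqref{equa} has a weak solution $v\in\tf+H^1_0(D)$ with $|v-a|\le\eta$.
\end{lemma}

\begin{proof}
By Schauder's fixed point theorem, $\Delta v=F(x,v)$ has a solution in $\tf+H^1_0(D)$ whenever $F$ is bounded and continuous. We truncate the nonlinearity and show that the truncation is not active.

\smallskip\noindent{\it Step 1 (Invariant sets in cases a), b), c).)}
We find a closed convex set $\mathcal C\subset\{|z-a|\le\eta\}$ that contains the values of $\f$ near $p$, and whose nearest point projection $\Pi$ satisfies
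\begin{equation}\label{inv}
DW(\Pi z)\cdot(z-\Pi z)\ge0\qquad\text{for all }z\in\R^m.
\end{equation}
Recall that all values of $\f$ are critical points of $W$. In case b) take $\mathcal C=\{a\}$. In case a) take the smallest closed interval containing the values of $\f$ on a small neighborhood of $p$. Its endpoints are critical points, so \eqref{inv} holds.

In case c), let $N$ be the critical manifold and $\pi$ the nearest point projection onto it. Near $a$ put
$$
y=z-\pi(z),\qquad\Psi(z)=|y|^2+|\pi(z)-a|^2.
$$
Then $\Psi$ is smooth and $\Psi(z)=|z-a|^2+O(|z-a|^3)$. So its small sublevel sets are convex neighborhoods of $a$. We have $DW(z)=D^2W(\pi(z))y+O(|y|^2)$. The symmetric matrix $D^2W(\pi(z))$ annihilates the tangent space of $N$ at $\pi(z)$, so $D^2W(\pi(z))y$ is a normal vector there. Such vectors are annihilated by $D\pi(z)$. Therefore
$$
D\Psi\cdot DW=2y\cdot DW+2(\pi(z)-a)\cdot D\pi(z)DW\ge\big(C^{-1}-C|z-a|\big)|y|^2,
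$$
which is nonnegative near $a$. A small sublevel set of $\Psi$ thus satisfies \eqref{inv}.

\smallskip\noindent{\it Step 2 (Conclusion in cases a), b), c).)}
By \eqref{near} we can choose $\tau$ so that $\tf(U)\subset\mathcal C$. Solve $\Delta v=DW_\e(\Pi v)$ in $\tf+H^1_0(D)$. Then $\zeta=v-\Pi v$ belongs to $H^1_0(D)$. Since $\Pi$ is the projection onto a convex set, $\nabla v\cdot\nabla\zeta\ge|\nabla\zeta|^2$ almost everywhere. Testing with $\zeta$ and using \eqref{inv} gives $\int|\nabla\zeta|^2\le0$. So $v$ takes values in $\mathcal C$ and solves \eqref{equa}.

\smallskip\noindent{\it Step 3 (Case d).)}
Let $\alpha$ be a H\"older exponent of $\f$ near $p$, and take $b,\sigma$ from Lemma \ref{barrier}. For $x$ near $p$, a point $q\in\bM$ nearest to $x$ is close to $p$, hence lies in $\Om$. We have $DW(\f(q))=0$ and $\Delta\tf=\sum_i\Delta\chi_i\,(\f(\xi_i)-\f(q))$. So \eqref{near} gives, after multiplying $b$ by a constant,
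$$
|DW_\e(\tf)-\Delta\tf|\le C\hd(x,\bM)^\alpha\le\sigma b\qquad\text{near }p.
$$
Since $D^2W(a)\ge0$, we may decrease $\eta$ so that $D^2W_\e\ge-\sigma I$ on $\{|z-a|\le\eta\}$. Choose $\tau$ so that the previous estimate and the inequality $|\tf-a|+b\le\eta$ hold in $U$.

Let $T_x$ be the projection of $\R^m$ onto $\{|y|\le b(x)\}$, and let $y\in H^1_0(D)$ solve $\Delta y=DW_\e(\tf+T_xy)-\Delta\tf$. On the set $\{|y|>b\}$, with $e=y/|y|$,
$$
e\cdot\Delta y\ge e\cdot\big(DW_\e(\tf+be)-DW_\e(\tf)\big)-\sigma b\ge-2\sigma b\ge\Delta b.
$$
Put $w=(|y|-b)_+\in H^1_0(D)$ and test the equation with $we$. Since $\nabla y\cdot\nabla(we)\ge\nabla|y|\cdot\nabla w$, we obtain $\int\nabla|y|\cdot\nabla w\le\int\nabla b\cdot\nabla w$, that is, $\int|\nabla w|^2\le0$. Hence $|y|\le b$, and $v=\tf+y$ is the required solution.
\end{proof}

\subsection{Construction of the entire minimizer}

\begin{proof}[Proof of Theorem \ref{main}]
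By \eqref{ass} iii), composing with the projection onto $\{|z|\le K\}$ does not increase the energy. The direct method therefore gives a minimizer $u_R$ of $\E_\e(\cdot,B_R(o))$ in $\tf+H^1_0(B_R(o))$ with $|u_R|\le K$. By interior estimates, along a sequence $R\to\infty$ the maps $u_R$ converge in $C^1_{loc}$ to a solution $u\in C^2(M)$ of \eqref{equa}.

If $\zeta\in H^1$ is bounded and has compact support in a bounded open set $A$, the inequality $\E_\e(u_R,A)\le\E_\e(u_R+\zeta,A)$ passes to the limit. Projecting the competitor onto $\{|z|\le K\}$ removes the restriction that $\zeta$ be bounded. So $u$ is a local minimizer.

Fix $p\in\Om$, put $a=\f(p)$, and let $0<\eta\le r$, with $r$ from Lemma \ref{strict}. Lemma \ref{local} provides a set $U$, independent of $R$, and solutions $v_R$ on $D=B_R(o)\cap U$. We have $u_R-\tf\in H^1_0(B_R(o))$ and $v_R-\tf\in H^1_0(D)$, so hypothesis iii) of Proposition \ref{comp} holds. Applying that proposition and letting $R\to\infty$, we get
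$$
|u(x)-a|\le\eta+C\rho(x)^{\delta/2}s_U(x)^{-k/2}\qquad\text{whenever }B_2(x)\subset U.
$$
As $x\to p$ we have $\rho(x)\to0$, while $s_U(x)$ stays bounded away from zero. By \eqref{dist}, $B_2(x)\subset U$ eventually. Since $\eta$ is arbitrary, $u(x)\to\f(p)$.

It remains to prove \eqref{trap}. We may assume $d(x,\partial H)\ge4$. Let $o'$ be the point of $\partial H$ nearest to $x$. Let $U$ be the half-space containing $x$ whose boundary meets the segment $[o',x]$ orthogonally at distance $1$ from $o'$. The closed cap of $U$ lies in the open cap of $H$, so $\tf=a$ on $U$ outside a bounded set. For large $R$, Proposition \ref{comp} therefore applies to $u_R$ and $v\equiv a$.

Its constants do not depend on the base point, so we use it with $\rho$ and $\hd$ defined from $o'$. Then $\rho(x)=e^{-d(x,\partial H)}$. In the Poincar\'e ball centered at $o'$ one sees that $s_U(x)$ is bounded below by an absolute constant. Letting $R\to\infty$ and renaming $\delta$ gives \eqref{trap}.
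\end{proof}

\begin{proof}[Proof of Corollary \ref{GL}]
Theorem \ref{main} applies, by case c). Since $|u|\to1$ on $\sinf\setminus F$, the zeros of $u$ do not accumulate there. Suppose they do not accumulate at $p\in F$. In the half-space model, $u$ has then no zeros in some half-ball centered at $p$. Let $V$ be its flat face and $x_0$ an interior point. The map $(\xi,t)\mapsto(u/|u|)((1-t)\xi+tx_0)$ is a homotopy from $\f|_{V\setminus F}$ to a constant.
\end{proof}

\section{Optimality of the assumptions}

In this section $M=\Hyp^n$. In the half-space model the Laplace--Beltrami operator is $\Delta=x_n^2\sum_i\partial_i^2+(2-n)x_n\partial_n$. If $t$ is the signed distance from a totally geodesic hyperplane, then $\Delta\,y(t)=y''+(n-1)\tanh t\;y'$.

\subsection{The threshold}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Proof of i).} Suppose $u\to a$ at $p$, and take isometries $T_j$ with $T_j(o)\to p$. Then $u\circ T_j\to a$ locally uniformly, and in $C^1_{loc}$ by elliptic estimates. So the constant $a$ minimizes the energy under compactly supported Lipschitz perturbations. Compare it with $\gamma((d(o,x)-R)/\e)$, where $\gamma$ is as in \eqref{speed} and $R$ is large. This gives
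$$
\int_\R\Big(\frac12|\gamma'|^2+W(\gamma)-W(a)\Big)\sinh^{n-1}(R+\e t)\,dt\ge0.
$$
Dividing by $e^{(n-1)R}$ and letting $R\to\infty$ yields \eqref{speed} with $c=(n-1)\e$.

\smallskip\noindent\emph{Proof of ii).} If $c_*<(n-1)\e$, a local minimizer exists by Lemma \ref{speeds} and Theorem \ref{main} with $K=1$.

Assume $c_*\ge(n-1)\e$. We show that a solution with $|u|\le1$ which tends to $1$ at a single point of $\sinf$ is identically $1$. Put this point at $\infty$ in the half-space model, and set
$$
w_t(x):=Q\big((-\log x_n-t)/\e\big).
$$
These functions increase with $t$, and tend to $1$ as $t\to+\infty$. They are subsolutions, because
$$
\e^2\Delta w_t=W'(w_t)+\big((n-1)\e-c_*\big)Q'\ge W'(w_t).
$$
Choose $\eta,\sigma>0$ such that $W_\e''\ge\sigma$ on $[-1,-1+\eta]\cup[1-\eta,1]$, and let
$$
Z_t:=\{w_t\ge-1+\eta\}\cap\{u\le1-\eta\}.
$$
The first of these two sets has the form $\{x_n\ge Ce^{-t}\}$, and the second is bounded in $\R^n$. So the sets $Z_t$ are compact in $\Hyp^n$, increase with $t$, and are empty for very negative $t$.

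If $w_t\le u$ on $Z_t$, then $w_t\le u$ everywhere. Indeed, at a point where $w_t>u$, both values lie in the same one of the two intervals above, so $\Delta(w_t-u)\ge\sigma(w_t-u)$. For small $\beta>0$ the function $\Theta=\cosh^\beta d(o,\cdot)$ tends to infinity and satisfies $\Delta\Theta\le n\beta\,\Theta<\sigma\Theta$. Hence $w_t-u-\tau\Theta$ has no positive maximum for any $\tau>0$, which proves the assertion.

The set of $t$ for which $w_t\le u$ is therefore nonempty, and it is closed. It is also open. If $w_t\le u$, then $w_t\not\equiv u$, since $w_t$ is constant and less than $1$ on each plane $\{x_n=\text{const}\}$. So $w_t<u$ by the strong maximum principle. By compactness $w_{t'}<u$ on $Z_{t+1}\supset Z_{t'}$ for $t'$ near $t$, and thus $w_{t'}\le u$. We conclude that $w_t\le u$ for all $t$, so $u\equiv1$.

\smallskip\noindent\emph{Proof of iii).} Necessity follows from i) and Lemma \ref{speeds}. Put $\nu=(n-1)/2$ and assume $\e^{-1}\le\nu$. Construct $u_R$ and $u$ as in Section \ref{multi}, with $K=1$. The argument given there is local at each boundary point, so $u=\pm1$ on $\Om^\pm$.

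For $p\in\Om^0$, take a half-space whose open cap contains $p$ and whose closed cap lies in $\Om^0$. Let $t$ be the distance from its boundary, positive inside. The function $y=t^{1/2}e^{-\nu t}$ satisfies
$$
\Delta y+\nu^2y=e^{-\nu t}\Big(-\frac14t^{-3/2}+O(t^{1/2}e^{-2t})\Big)\le0\qquad\text{for }t\ge t_0,
$$
if $t_0$ is large. Let $D=B_R(o)\cap\{t>t_0\}$. For large $R$, the function $w=(u_R-y/y(t_0))_+$ belongs to $H^1_0(D)$. Where $w>0$ we have $-\Delta u_R\le\nu^2u_R-\e^{-2}u_R^3$. Testing with $w$ gives
$$
\int_D|\nabla w|^2\le\nu^2\int_Dw^2-\e^{-2}\int_Du_R^3\,w.
$$
By \eqref{poin}, $w=0$. The same holds for $-u_R$. So $|u|\le y/y(t_0)$ on $\{t>t_0\}$, and $u\to0$ at $p$.
\end{proof}

\subsection{A continuous datum which is not attained}
In the example the datum oscillates rapidly around small plateaus of the potential. The oscillations average out, so that any solution lies on a plateau throughout a very large ball. There the last component is so strongly subharmonic that it cannot stay bounded.

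\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1 (The potential.)} Write points of $\R^3$ as $(v,w)\in\mathbb C\times\R$. For $j\ge1$ put $z_j=2^{-j}$, $r_j=2^{-j}/10$ and $b_j=e^{-j^2}$. The discs $\{|v-z_j|\le2r_j\}$ are disjoint. Take a smooth $\beta\ge0$ with $\beta=1$ for $|v|\le\frac12$ and $\beta=0$ for $|v|\ge\frac34$. Take $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi(w)=2+w$ for $|w|\le1$. Define
$$
V(v):=\sum_jb_j\,\beta\Big(\frac{v-z_j}{r_j}\Big),\qquad W(v,w):=\chi(w)V(v).
$$
The function $V$ is smooth, and all its derivatives vanish at $0$.

\smallskip\noindent\emph{Step 2 (The datum.)} We work in the half-space model. The Poisson extension of $e^{ix_1}$ has the form $\ell(x_n)e^{ix_1}$, where $\ell$ is the Fourier transform of the Poisson kernel. So $\ell$ is real and continuous, $|\ell|\le1$, $\ell(0)=1$ and $\ell(\infty)=0$. Fix $0<\tau_1<\tau_2$ such that $\ell\ge\frac78$ on $[0,\tau_1]$ and $|\ell|\le\frac18$ on $[\tau_2,\infty)$.

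Let $I_j=[2^{-j},3\cdot2^{-j-1}]$, and let $H_j$ be the Euclidean half-ball having as a diameter the segment $I_j$ of the $x_1$-axis. Let $t_j$ be the hyperbolic distance from its boundary hemisphere, and put $\Theta_j=e^{-(t_j-1)/4}$ on $H_j$. Choose a hyperbolic ball $B^j\subset H_j$ of radius $j/b_j$ on which $\Theta_j\le r_j/16$. Then choose $\lambda_j>0$ so small that $x_n\ge\tau_2\lambda_j$ on $B^j$.

Define a continuous curve $\Gamma:\R\to V^{-1}(0)$ by
$$
\Gamma(s)=0\ \text{ for }s\le0,\qquad\Gamma(s)=z_j+r_je^{is/\lambda_j}\ \text{ for }s\in I_j.
$$
Between $I_{j+1}$ and $I_j$ it runs along the two corresponding circles and the real segment joining them, and to the right of $I_1$ it is constant. For $x'\in\R^{n-1}$ set $\f(x')=(\Gamma(\psi(x')x_1),0)$, where $\psi$ is a compactly supported cut-off equal to $1$ near the origin. Set $\f(\infty)=0$. Then $\f$ is continuous, with values in $W^{-1}(0)$.

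\smallskip\noindent\emph{Step 3 (A solution lies on the plateaus.)} Suppose that $u=(v,w)$ solves \eqref{equa} for some $\e$ and has boundary values $\f$. Below, $j$ is large and the constants do not depend on $j$. By continuity at the origin, $\sup_{H_j}|u|\to0$. Thus in $H_j$
$$
\Delta v=\e^{-2}(2+w)DV(v),\qquad\Delta w=\e^{-2}V(v).
$$
The harmonic function $v_j=z_j+r_j\,\ell(x_n/\lambda_j)\,e^{ix_1/\lambda_j}$ agrees with $v$ on the flat face of $H_j$.

Consider the disc of radius $r_j/8$ about $v_j(x)$. On it $|DV|\le Cb_j/r_j$, and $DV$ vanishes identically unless $x$ lies in the strip $S_j=\{\tau_1\le x_n/\lambda_j\le\tau_2\}$. Since $D^2V(0)=0$, the Lipschitz constant of $DV$ near $0$ is as small as we wish. Comparing $DV(v)$ with its value at the nearest point of the disc, we get
$$
|\Delta(v-v_j)|\le\frac1{10}\Big(|v-v_j|-\frac{r_j}8\Big)_++C\,\frac{b_j}{r_j}\,{\bf 1}_{S_j}\qquad\text{in }H_j.
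$$
The function
$$
\omega=\frac{r_j}{32}\Big(1+\frac{x_n}{x_n+\lambda_j}\Big)
$$
is superharmonic and lies between $r_j/32$ and $r_j/16$. On $S_j$ it satisfies $-\Delta\omega\ge r_j/C$, which dominates the last term above because $b_j/r_j^2\to0$. Hence $y=|v-v_j|-\omega$ satisfies
$$
\Delta y\ge-\frac y{10}\qquad\text{in }H_j\cap\{y>0\}.
$$
Moreover $y\le1$ in $H_j$, and $y<0$ near the closed flat face of $H_j$. On the other hand, for $t_j\ge1$,
$$
\Delta\Theta_j=\Big(\frac1{16}-\frac{n-1}4\tanh t_j\Big)\Theta_j\le-\frac18\,\Theta_j.
$$
If $y/\Theta_j$ exceeded $1$ somewhere in $\{t_j\ge1\}$, it would have an interior maximum there. At that point $y>0$ and $\Delta y\le-y/8$, which is impossible. So $y\le\Theta_j$ on $\{t_j\ge1\}$.

On $B^j$ this gives $|v-v_j|\le r_j/8$, while $|v_j-z_j|\le r_j/8$. Therefore $V(v)=b_j$ on $B^j$.

\smallskip\noindent\emph{Step 4 (Conclusion.)} On $B^j$ we have $\Delta w=\e^{-2}b_j$. If $R$ denotes the distance from the center of $B^j$, then $\Delta\log\cosh R\le n$. So $w-\frac{b_j}{n\e^2}\log\cosh R$ is subharmonic in $B^j$. Since $|w|\le1$, comparing its value at the center with its boundary values yields
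$$
2\ge\frac{b_j}{n\e^2}\log\cosh\frac j{b_j}\ge\frac{j-\log2}{n\e^2}.
$$
This is false for large $j$.
\end{proof}

\end{document}
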